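\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Arnold's extension problem]{Arnold's extension problem: sharp Morse inequalities and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold asked how many critical points a function on a compact manifold must have when its germ along the boundary is prescribed. We replace the Morse complex by a filtered cell complex and prove that the resulting lower bound is exact: for every generic germ after adding enough squares, and without adding any under hypotheses on indices and fundamental groups. We also prove that the answer to Arnold's question cannot be computed. For $n\geq 5$, no algorithm decides whether the germ of a polynomial along the unit sphere of $\R^n$ extends to the ball without critical points. For $n\geq 11$ this holds even for germs with simply connected levels and a fixed integral Morse complex.
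\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth $n$-manifold with $\partial M\neq\emptyset$. By a \emph{germ} we mean the germ $g$ along $\partial M$ of a smooth function whose differential does not vanish on $\partial M$. Its restriction to $\partial M$ is denoted by $f$. Following \cite{La}, a critical point of $f$ has \emph{type $N$} if $g$ decreases in the outward direction there, and \emph{type $D$} if $g$ increases. Its index always means its index for $f$. The germ is \emph{generic} if $f$ is Morse with distinct critical values. A \emph{Morse extension} of $g$ is a function on $M$ with germ $g$ and non-degenerate critical points. We study
$$\mu(g)=\text{the least number of critical points of a Morse extension of }g.$$

The first lower bounds for $\mu(g)$ are the inequalities of Morse and van Schaack \cite{MS}. Laudenbach \cite{La} derived them from two integral complexes, generated by the interior critical points together with the points of type $N$ or of type $D$. These inequalities ignore the critical values and are far from sharp. The problem of estimating $\mu(g)$, and in particular of knowing when it vanishes, is due to Arnold (see \cite[Problem 1981-8]{Ar} and \cite{Ba,Pu}).

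For the ball, the vanishing of $\mu(g)$ was characterized combinatorially by Blank and Laudenbach \cite{BL} when $n=2$, and by Curley \cite{Cu} when $n=3$. In all dimensions, Barannikov \cite{Ba} obtained a lower bound from the filtered Morse complex of $f$ over a field (see also \cite{La2}), and Pushkar \cite{Pu} obtained bounds of this kind for any $M$. Seigneur \cite{Se} found a condition over $\Z$ which is necessary for $\mu(g)=0$ on the ball. He showed that it is not sufficient in general. He also showed that it is sufficient when $n\geq7$ and the critical points other than the two extrema have two consecutive indices, away from the extreme ones. This leaves two questions: what determines $\mu(g)$, and can it be calculated?

To answer the first, we keep the cells instead of passing to chains. Our notation is as follows:
\begin{itemize}
\item $A^a=\{f\leq a\}$ and $B^a=\{f\geq a\}$, both subsets of $\partial M$;
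\item $e_p\subset\partial M$ is the descending disc of a critical point $p$ of $f$, cut off at the level $f(p)-\ep$, with $\ep>0$ small.
\end{itemize}

\begin{defn}
A \emph{cellular extension} of a generic germ $g$ is a space $Z$, obtained from $\partial M$ by attaching finitely many cells, together with a simple homotopy equivalence $\Theta:Z\to M$ which is the identity on $\partial M$. The cells have distinct real \emph{heights}. A cell of height $a$ is attached to the union of $A^a$ and the lower cells. We write $Z^a$ for the union of $A^a$ and the cells of height $\leq a$. There are two kinds of cells.
\begin{itemize}
\item Each point $p$ of type $D$ and index $j$ has one cell, of dimension $j+1$ and height $f(p)$. Its attaching map sends one hemisphere homeomorphically onto $e_p$ and the other hemisphere into $Z^{f(p)-\ep}$.
\item The remaining cells are called \emph{free}. Their heights are regular values of $f$.
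\end{itemize}
Let $\kappa(g)$ be the least number of free cells in a cellular extension of $g$.
\end{defn}

When $M$ is a ball, the existence of $\Theta$ just means that $Z$ is contractible. If free cells are read as interior critical points, then $Z$ and $(Z,\partial M)$ give chain complexes with the same generators as the two complexes of \cite{La}.

We shall also add squares to a germ. Choose an extension $F_0$ of $g$, and a function $\rho\geq0$ on $M$ vanishing exactly on $\partial M$, with $d\rho\neq 0$ there. The \emph{suspension} $\sigma^mg$ is the germ of $F_0(x)+\lambda|y|^2$ along the boundary of
$$M'=\{(x,y)\in M\times\R^m\mid |y|^2\leq\rho(x)\},$$
where $\lambda$ is a large constant specified in \ref{susp}. If $M$ is the unit ball and $\rho=1-|x|^2$, then $M'$ is the unit ball of $\R^{n+m}$.

\begin{thmA}
Let $g$ be a generic germ.
\begin{itemize}
\item[1)] We have $\mu(g)\geq\kappa(g)$.
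\item[2)] Assume that $n\geq6$ and that $M$ is simply connected. Assume that, for some regular value $b$ of $f$, the set $B^b$ is simply connected and contains no point of type $N$, and every point of type $D$ below $b$ has index less than $n/2-1$. Then $\mu(g)=\kappa(g)$.
\item[3)] For every $M$ and every generic $g$, we have $\mu(\sigma^mg)\geq\kappa(g)$ for all $m$, with equality for all large $m$.
\end{itemize}
\end{thmA}

Part 1) is essentially the cell structure described by Pushkar \cite{Pu}. The new statements are the two equalities. They require no ordering of the critical values by index, and the sub-level sets may have any fundamental groups. It follows that Arnold's problem on the ball contains the retraction problem of homotopy theory.

\begin{corA}
Let $Y\subset X$ be finite connected CW complexes and let $n\geq\max(7,\,2\dim X+3)$. There is a generic germ along $S^{n-1}$ which extends to the ball without critical points if and only if $Y$ is a retract of $X$.
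\end{corA}

We turn to the second question. For a polynomial $P$ on $\R^n$, we write $\mu(P)$ for the invariant of its germ along the boundary of the unit ball.

\begin{thmB}
Let $n\geq5$ and $k\geq1$. There is a computable sequence of polynomials $P_i\in\Z[x_1,\dots,x_n]$, with generic germs, such that:
\begin{itemize}
\item[1)] the list of indices and types of the critical points on the sphere, ordered by value, does not depend on $i$; exactly $2k+1$ of these points, including the maximum, have type $D$;
\item[2)] each $\mu(P_i)$ equals $0$ or $2k$;
\item[3)] no algorithm decides, given $i$, which of the two values occurs.
\end{itemize}
\end{thmB}

Under condition 1), the value $2k$ is the largest possible (Lemma \ref{upper}). So an algorithm cannot even separate the best case from the worst. For the non-critical extension problem on the ball, only the dimension $n=4$ is now unsettled.

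\begin{corB}
Let $n\geq5$.
\begin{itemize}
\item[1)] Let $\beta$ be a computable function of $P$, with integer values, such that $0\leq\beta(P)\leq\mu(P)$ for generic germs. Then for each $k\geq 1$ there is a $P$ with $\beta(P)=0$ and $\mu(P)=2k$.
\item[2)] If $\mu(P)=0$, some polynomial $P+(1-|x|^2)^2Q$ has no critical point in the closed ball. The least degree of such a $Q$ is not bounded by any computable function of $P$.
\end{itemize}
\end{corB}

Theorem B rests on the word problem for groups. In higher dimensions the difficulty persists when fundamental groups are absent.

\begin{thmC}
Let $n\geq11$. There is a computable sequence of polynomials $P_i\in\Z[x_1,\dots,x_n]$, with generic germs, for which the condition $\mu(P_i)=0$ is undecidable, and whose restrictions to the sphere have the following properties. All non-empty regular levels are simply connected. Only three critical points have type $N$. The filtered integral Morse complex, with the types of its generators, is independent of $i$ up to isomorphism.
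\end{thmC}

Several ingredients are borrowed. The thickening of cells into handles below the middle dimension goes back to Mazur \cite{Ma}. The effect of a boundary critical point on the level sets is described by the half-handles of \cite{BNR}. The encoding of Diophantine equations by Whitehead products is that of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'\i nek and Wagner \cite{CK}; Manin and Weinberger \cite{MW} used their method for immersions. Part 3) of Theorem A is close in spirit to the classification of generating functions by Courte and Shende \cite{CS}. They add squares of both signs and obtain spectra, whereas we add positive squares and retain unstable homotopy types.

\section{Proof of Theorem A}

A lemma or proposition is referred to by the number of its subsection.

\subsection{From functions to cells}\label{cells}
Let $F$ be a Morse extension of $g$. After a small perturbation, its critical values are distinct from each other and from those of $f$. Put $M^a=\{F\leq a\}$. Let $c$ be a critical value of $F$ or of $f$, taken at $p$, and put $a=c-\ep$, $a'=c+\ep$. We use the following standard facts (see \cite{La,Pu,BNR}). Up to rounding corners, $M^{a'}$ is obtained from $M^a$ by adding a collar and:
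\begin{itemize}
\item nothing else, if $p$ has type $D$;
\item a handle with core $e_p$, if $p$ has type $N$;
\item a $j$-handle, if $p$ is an interior point of index $j$.
\end{itemize}
A cellular extension behaves in the same way. The inclusion $Z^a\subset Z^{a'}$ is a simple homotopy equivalence when $p$ has type $D$, and so is $Z^a\cup e_p\subset Z^{a'}$ when $p$ has type $N$.

\begin{prop}
If $F$ has $c_j$ critical points of index $j$ for each $j$, then $g$ has a cellular extension with $c_j$ free cells of dimension $j$.
\end{prop}

\begin{proof}
We construct $Z^a$, and a simple homotopy equivalence $\Theta:Z^a\to M^a$ equal to the identity on $A^a$, by crossing the critical values in turn. On the new part of $\partial M$ we always extend $\Theta$ by the identity. At a point of type $N$ nothing more is needed. At an interior point, we carry the attaching map of the handle to $Z^a$ by a homotopy inverse of $\Theta$, attach a free cell, and extend $\Theta$ as usual.

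Let $p$ have type $D$. Then $\Theta:Z^a\to M^{a'}$ is a homotopy equivalence. Hence $\partial e_p$ bounds a singular disc in $Z^a$ whose image under $\Theta$ is homotopic to $e_p$ in $M^{a'}$, relative to the boundary. We attach the cell of $p$ along $e_p$ and this disc, and define $\Theta$ on it by the homotopy. The new map is a simple homotopy equivalence, because $Z^a\subset Z^{a'}$ and $M^a\subset M^{a'}$ are.
\end{proof}

This proves part 1).

\subsection{Adjusting the germ}\label{collar}

\begin{lem}
Let $F$ be a function on $M$ without critical points on $\partial M$. Assume that $F|\partial M=f$, and that each critical point of $f$ has the same type for $F$ as for $g$. Then $F$ can be changed in a thin collar, without creating critical points, so that its germ is $g$.
\end{lem}

\begin{proof}
Let $z\geq0$ be a collar coordinate. The convex combinations of $dF$ and $dg$ do not vanish on $\partial M$, so they are bounded away from zero near $\partial M$. For $\eta>0$, choose $\chi(z)\in[0,1]$ equal to $1$ near $0$ and to $0$ for $z\geq\eta$, with $|z\chi'(z)|\leq\eta$. Since $g-F=O(z)$, the differential of $F+\chi(g-F)$ is $(1-\chi)dF+\chi\,dg+O(\eta)$. It does not vanish in the collar if $\eta$ is small.
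\end{proof}

\subsection{Three moves}\label{moves}
Let $a$ be a regular value of $f$. A \emph{filling at level $a$} is a compact $n$-manifold $W$ with an embedding of $A^a$ in $\partial W$. Its \emph{roof} $L$ is the closure of $\partial W\setminus A^a$, so that $\partial L=f^{-1}(a)$. We put a corner along $\partial L$ when speaking of functions, and round it when speaking of diffeomorphisms. Fillings which are diffeomorphic relative to $A^a$ are identified.

A function $F:W\to(-\infty,a]$ is \emph{admissible} if $F^{-1}(a)=L$, if $F$ restricts to $f$ on $A^a$ with the types prescribed by $g$, and if its critical points are interior and non-degenerate. In this subsection $f$ need not be Morse.

\begin{lem}
Let $a<a'$ be regular values, let $C=f^{-1}[a,a']$, and let $W$ be a filling at level $a$ with an admissible function. Each of the following fillings at level $a'$ has an admissible function.
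\begin{itemize}
\item[(N)] If all critical points in $C$ have type $N$: the manifold $W\cup(C\times[0,1])$, where $f^{-1}(a)\times[0,1]$ is glued to a collar of $\partial L$ in $L$, and $C$ is embedded as $C\times\{0\}$.
\item[(D)] If all critical points in $C$ have type $D$: the manifold $W$, with any embedding of $A^{a'}$ in $\partial W$ which extends that of $A^a$.
\item[(H)] If $C$ contains no critical point: the manifold $W$ with a $j$-handle attached in the interior of $L$.
\end{itemize}
Moves {\rm(N)} and {\rm(D)} add no critical point. Move {\rm(H)} adds one, of index $j$.
\end{lem}

\begin{proof}
For (N), put $L'=L\cup C$, glued along $f^{-1}(a)$. Extend $f|C$ to a smooth function $\varphi$ on $L'$ with $\varphi<a$ off $C$, and set
$$R=\{(x,t)\in L'\times[a,a']\mid t\geq\varphi(x)\}.$$
For (D), the given embedding places $C$ inside $L$. Extend $f|C$ to a smooth function $\varphi$ on $L$ with $\varphi>a'$ off $C$, and set
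$$R=\{(x,t)\in L\times[a,a']\mid t\leq\varphi(x)\}.$$
In both cases the bottom face of $R$ is $L$ and its lateral face is the graph of $f|C$. We glue $R$ to $W$ along $L$ and extend the function by $t$. The gluing is made smooth by means of vector fields tangent to the lateral faces, along which the functions have derivative $1$. At a critical point of $f|C$ the outward direction is $-\partial_t$ in the first case and $\partial_t$ in the second, so the types are correct.

In the first case $R$ is a collar on $L\cup C$, pinched along its boundary. In the second case it is a pinched collar on $L$. Hence $W\cup R$ is the announced filling. For (H), take the usual function on the elementary cobordism.
\end{proof}

Suppose that a sequence of moves, starting from the empty filling, reaches $M$ itself with the inclusion of $A^a$. Suppose also that there is no point of type $N$ above $a$. Then one more move (D), followed by Lemma \ref{collar}, gives a Morse extension of $g$ with one critical point for each move (H). We call this step \emph{closing up}.

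\subsection{Thickening the cells}\label{thick}
Let $b$ be a regular value of $f$. A \emph{truncated extension} is a space $T$ obtained from $A^b$ by attaching cells of heights less than $b$ as in the definition: one cell for each point of type $D$ below $b$, and some free cells. This only requires $f$ to be Morse, with distinct critical values, on $A^b$.

Suppose that $Z$ is a cellular extension and that no point of type $N$ lies above $b$. Up to a simple homotopy equivalence relative to $Z^b$, the space $Z$ is then obtained from $Z^b$ by attaching the remaining free cells. We may give these cells heights slightly less than $b$. Thus:
\begin{itemize}
\item[$(*)$] there is a truncated extension $T$ with the same numbers of free cells as $Z$, and a simple homotopy equivalence $T\to M$ which is the identity on $A^b$.
\end{itemize}

\begin{prop}
Let $2d<n$. Let $T$ be a truncated extension whose cells have dimension $\leq d$, and let $\Theta:T\to M$ be any map equal to the identity on $A^b$. Then there is a compact domain $W\subset M$, with $W\cap\partial M=A^b$, such that:
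\begin{itemize}
\item[1)] the filling $W$ is obtained by moves, with one move {\rm(H)} of index $j$ for each free $j$-cell;
\item[2)] $\Theta$ is homotopic, relative to $A^b$, to a simple homotopy equivalence $T\to W$;
\item[3)] if $L$ is the roof of $W$ and $V$ is the closure of $M\setminus W$, the pairs $(W,L)$ and $(M,V)$ are $d$-connected.
\end{itemize}
\end{prop}

\begin{proof}
First, 1) implies 3). Let $F$ be the admissible function on $W$, and apply the facts recalled in \ref{cells} to $-F$, for which the two types are exchanged. Up to homotopy, $W$ is obtained from $L$ by attaching a cell of dimension $n-j$ for each free $j$-cell, and a cell of dimension $n-(j+1)$ for each point of type $D$ and index $j$. These dimensions are at least $n-d>d$. The same cells build $M$ from $V$.

We now argue by induction on the level. Assume that $W$ has been built at level $a$ and that $\Theta$ restricts to a simple homotopy equivalence $T^a\to W$. We cross one critical value or one height, up to a level $a'$. Each homotopy of $\Theta$ on $T^{a'}$ is extended to $T$ relative to $A^b$.

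\smallskip
\emph{A point $p$ of type $N$.} Add to $W$ a thin collar of $f^{-1}[a,a']$ in $V$. This is move (N). The same cell $e_p$ is added to $T^a$ and to $W$, and $\Theta$ is the identity on it.

\smallskip
\emph{A free $j$-cell.} Its image under $\Theta$ is a map $(D^j,S^{j-1})\to(M,W)$. By 3) we can deform the sphere into $L$ within $W$, and then deform the disc into $V$ relative to its boundary. As $2j<n$, general position makes it an embedded disc, disjoint from $\partial M$ and meeting $W$ exactly along its boundary. Add a tubular neighborhood of this disc to $W$. This is move (H). The deformation homotopes $\Theta$, relative to $T^a$, to a map which sends an outer annulus of the cell into $W$ and the rest homeomorphically onto the core of the handle. This map is a simple homotopy equivalence onto the new domain.

\smallskip
\emph{A point $p$ of type $D$ and index $j$.} Here $a=f(p)-\ep$. View its cell as a $(j+1)$-disc $\Delta$ with a corner along the equator of its boundary. The map $\Theta$ sends one face $\Delta_+$ onto $e_p\subset V\cap\partial M$, the other face $\Delta_-$ into $W$, and the equator into $\partial L$. Keeping $\Delta_+$ fixed, use 3) to deform $\Delta_-$ into $L$ within $W$, and then $\Delta$ into $V$ relative to its boundary. Since $2(j+1)<n$, we may assume that $\Delta$ is embedded and meets $\partial M$ and $L$ transversely, exactly along $\Delta_+$ and $\Delta_-$.

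Let $H=e_p\times D^{n-1-j}$ be the handle of $p$ in $\partial M$. Its normal framing extends over $\Delta$, because $\Delta$ retracts by deformation onto $\Delta_+$. We obtain a tube $U=\Delta\times D^{n-1-j}$ in $V$, which meets $\partial M$ in $H$ and meets $L$ in $H'=\Delta_-\times D^{n-1-j}$. The handles $H$ and $H'$ have the same attaching map to $A^a$. Thus $A^a\cup H'\subset\partial W$ defines an embedding of $A^{a'}$, and move (D) applies.

Pushing $\Delta_+$ across $\Delta$ identifies $(W\cup U,A^a\cup H)$ with $(W,A^a\cup H')$. So $W\cup U$, enlarged by a collar, is the filling produced by this move. The deformation above homotopes $\Theta$, relative to the boundary of the cell, so that the cell lands in $W\cup U$. Both $T^a\subset T^{a'}$ and $W\subset W\cup U$ are simple homotopy equivalences. Hence 2) persists.
\end{proof}

\subsection{The simply connected case}\label{simply}
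We use Smale's theorem on minimal handle decompositions (\cite{Sm}; for cobordisms see also \cite{Sh}).
\begin{itemize}
\item[] \emph{Let $V$ be a cobordism of dimension $\geq6$ from $L$ to $B$, trivial along the boundary, with $V$, $L$ and $B$ simply connected. Let $b_j$ be the rank of $H_j(V,L;\Z)$ and $t_j$ the least number of generators of its torsion. Then $V$ has a handle decomposition on $L$ with $b_j+t_j+t_{j-1}$ handles of index $j$.}
\end{itemize}
Any free chain complex with this homology has at least $b_j+t_j+t_{j-1}$ generators in degree $j$.

\begin{proof}[Proof of part 2)]
Let $d\geq2$ be the largest integer less than $n/2$. By $(*)$, we have a truncated extension $T$ with $\kappa(g)$ free cells and a homotopy equivalence $\Theta:T\to M$. Apply cellular approximation, relative to the sets $A^a$, in the order of the heights. For the cell of a point of type $D$, apply it to the second hemisphere and keep the equator fixed. Then each cell is attached to $A^b$ and to cells of smaller dimension and smaller height.

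Let $T_0$ be the union of $A^b$ and the cells of dimension $\leq d$. By the hypothesis on indices, it contains the cells of all points of type $D$ below $b$. So $T_0$ is a truncated extension, and Proposition \ref{thick} applied to $\Theta|T_0$ gives $W$, $L$ and $V$. The pair $(M,W)$ is homotopy equivalent to $(T,T_0)$, which is $2$-connected. Hence $W$ is simply connected. By 3), so are $L$ and $V$.

After thickening its corner, $V$ is a cobordism from $L$ to $B^b$, trivial along the boundary. Moreover
$$H_*(V,L)\cong H_*(M,W)\cong H_*(T,T_0),$$
and the last group is computed by a complex generated by the free cells outside $T_0$. By Smale's theorem, $V$ has a decomposition with at most as many handles as there are such cells. We attach these handles by moves (H), just above the level $b$, and close up. This gives $\mu(g)\leq\kappa(g)$.
\end{proof}

\subsection{Suspension}\label{susp}
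Fix $b>\max f$ and a collar of $\partial M$ with coordinate $\rho$. We take $\lambda$ so large that $u=F_0+\lambda\rho$ has positive derivative with respect to $\rho$ on the collar, and exceeds $b$ outside the interior of the collar. The restriction of $\sigma^mg$ to $\partial M'$ is $f'(x,y)=u(x)$. We identify $M$ with $M\times\{0\}\subset M'$. Three facts follow from the formula.
\begin{itemize}
\item[i)] The critical points of $f'$ in $\{f'\leq b\}$ are those of $f$, with the same indices, types and descending discs. The set $\{f'\leq b\}$ is a disc bundle over $\partial M$.
\item[ii)] All other critical points of $f'$ have type $D$. Indeed $y\neq0$ there, and the radial field in $y$ points outwards and increases $F_0+\lambda|y|^2$.
\item[iii)] The set $B'=\{f'\geq b\}$ is $\{u\geq b\}\times S^{m-1}$, and $\{u\geq b\}$ is $M$ minus a collar. For $m\geq3$, it is connected and $\pi_1(B')\to\pi_1(M')$ is an isomorphism.
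\end{itemize}

\begin{proof}[Proof of part 3)]
Let $F'$ be a Morse extension of $\sigma^mg$. A small perturbation above the level $b$ makes its germ generic, keeping i), ii) and the number of critical points. The sub-level sets $\{F'\leq a\}$ contain $A^a$. At the critical values of $F'$ and of $f$ they change as in \ref{cells}, and at the other boundary critical values they only gain a collar. The proof of Proposition \ref{cells} therefore builds a space $Z$ from $\partial M$, with one free cell for each critical point of $F'$, and a simple homotopy equivalence $Z\to M'$. Composing with the projection $M'\to M$ gives a cellular extension of $g$. Hence $\mu(\sigma^mg)\geq\kappa(g)$.

Conversely, take $T$ as in $(*)$, with $\kappa(g)$ free cells. By i), the space $T'=T\cup_{\partial M}\{f'\leq b\}$ is a truncated extension for $\sigma^mg$, and the obvious map $T'\to M'$ is a simple homotopy equivalence. Take $m\geq3$ so large that $n+m\geq6$ and all cells have dimension less than $(n+m)/2$.

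Proposition \ref{thick} gives a domain $W\subset M'$ whose inclusion is a simple homotopy equivalence. By its assertion 3) and by iii), the spaces $L$, $V$ and $B'$ are connected and have the fundamental group of $M'$. Excision in the universal cover shows that $L\subset V$ is a homotopy equivalence. Its torsion is that of $W\subset M'$, hence zero. By Poincar\'e duality, $B'\subset V$ is also a homotopy equivalence. The $s$-cobordism theorem \cite{Ke} shows that $V$ is a product. So the filling $W$ is $M'$, and we close up using ii). The resulting extension has $\kappa(g)$ critical points.
\end{proof}

Both equalities hold index by index: from a cellular extension with $c_j$ free $j$-cells, the proofs produce at most $c_j$ critical points of index $j$.

\subsection{Proof of Corollary A}\label{retract}
After collapsing a tree, we may assume that $X$ has one vertex. With reduced cones, consider
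$$Y\subset X\subset X\cup CY\subset CX,$$
and refine this filtration by adding one cell at a time. All cells have dimension at most $(n-1)/2$.

We realize them, in the same order, by the handles of a parallelizable $(n-1)$-manifold. This is the usual construction below the middle dimension (compare \cite[\S5]{KM}). By general position, each attaching map is homotopic to an embedded sphere in the boundary. The normal bundle of this sphere is stably trivial and its rank exceeds the dimension of the sphere, so it is trivial. Its framing can be chosen so that the parallelization extends.

The final manifold is contractible, has simply connected boundary and has dimension at least $6$. It is therefore a disc \cite{Sm}. Adding one maximum, we obtain a Morse function $f$ on the standard $S^{n-1}$ with
$$(A^3,A^2,A^1)\simeq(X\cup CY,\,X,\,Y).$$
Choose a germ $g$ giving type $N$ to the critical points below $1$ or between $2$ and $3$, and type $D$ to the others.

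The points of type $D$ below $3$ have index at most $\dim X<n/2-1$. The set $B^3$ is a disc with handles of index $\geq3$ attached, so it is simply connected. By Theorem A, $\mu(g)=\kappa(g)$.

If $Z$ is a cellular extension without free cells, then $Z^1=A^1$ is a deformation retract of $Z^2\supset A^2$. So $A^1$ is a retract of $A^2$, and $Y$ is a retract of $X$.

Conversely, suppose that there is a retraction $r:A^2\to A^1$. Starting from $Z^1=A^1$, we build $Z^a$ for $1\leq a\leq2$, together with an extension $r:Z^a\to A^1$ of $r|A^a$. This extension is a homotopy equivalence, being left inverse to one. So, at the next critical point $p$, the sphere $\partial e_p$ bounds a singular disc in $Z^a$ whose image under $r$ is homotopic to $r|e_p$ relative to the boundary. We attach the cell of $p$ along this disc and extend $r$ by the homotopy.

Then $Z^3=Z^2\cup A^3$ is homotopy equivalent to $Z^2$ with a cone attached on $A^1$, so it is contractible. The cells of the remaining points can now be attached one after another, and the space stays contractible. Hence $\kappa(g)=0$. \qed

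\begin{rem}
The equality $\mu=\kappa$ needs some hypothesis. Let $n\geq6$, and let $B^0\subset S^{n-1}$ be a regular neighborhood of an acyclic $2$-complex which is not simply connected. The complementary domain $A^0$ is contractible. Give type $N$ to the points in $A^0$ and type $D$ to those in $B^0$. Then $\kappa(g)=0$. A cellular extension of $-g$ without free cells would be homotopy equivalent to $B^0$, which is impossible. So $\mu(g)=\mu(-g)>0$. We have no formula for $\mu(g)$ itself that is valid for all germs.
\end{rem}

\section{Proof of Theorem B and complements}

From now on $M$ is the unit ball of $\R^n$.

\subsection{An upper bound}\label{upper}
We call $A^a\times[0,1]$, with $A^a=A^a\times\{0\}$, the \emph{product filling}. Move (N) takes product fillings to product fillings. If $A^a$ is a disc, it is isotopic to a hemisphere, and its product filling is $M$.

\begin{lem}
If a generic germ has $\nu$ points of type $D$, one of which is the maximum of $f$, then $\mu(g)\leq\nu-1$.
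\end{lem}

\begin{proof}
On a collar $S^{n-1}\times[0,1]$, with inward coordinate $z$, consider
$$f(x)+\delta\bigl(\alpha(x)z+\gamma(x)z^2\bigr).$$
Here $(\alpha,\gamma)$ equals $(1,0)$ near the points of type $N$, $(-1,0)$ near the maximum, and $(-1,1)$ near the other points of type $D$. For small $\delta>0$ this function has exactly $\nu-1$ critical points, all non-degenerate and on $z=1/2$. Along $z=0$ it has the types of $g$.

Along $z=1$, viewed as the boundary of the inner ball, all points have type $N$ except the maximum. Move (N), up to a level just below the maximum, gives the product filling of a disc. Closing up extends the function to the inner ball without critical points. We conclude with Lemma \ref{collar}.
\end{proof}

\subsection{The model}\label{model}
Let $n\geq5$. By the Novikov--Boone theorem \cite[Chapter 12]{Ro}, there is a finitely presented group $G$, with generators $x_1,\dots,x_s$, for which no algorithm decides whether a word is trivial.

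There is a domain $X\subset S^{n-1}$ with $\pi_1(X)=G$, made of one $0$-handle and of handles of index $1$ and $2$. For $n=5$, remove from a $4$-ball the neighborhoods of $s$ standard properly embedded $2$-discs. Represent the relators by disjoint circles in what remains of its boundary. Changing crossings among these circles does not affect their homotopy classes, so we may assume that they form a trivial link in $S^3$. They bound disjoint discs in the complementary ball of $S^4$, and we add neighborhoods of these discs. For $n>5$, multiply by a disc. The dual handles have index $\geq2$, so $\partial X$ is connected and $\pi_1(\partial X)\to G$ is onto.

Let $A_1$ be the $0$-handle of $X$. Attach to it, away from the other handles, a small half-ball $E=h\cup e$, where $h$ is a $1$-handle and $e$ is a $2$-handle cancelling $h$. Put
$$A_2=A_1\cup h,\qquad A_3=X\cup h,\qquad A_4=X\cup E,$$
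and let $A_5\subset S^{n-1}$ be a disc containing $A_4$. We add collars so that each domain lies in the interior of the next. We have $\pi_1(A_3)=G*\langle y\rangle$, where $y$ generates $\pi_1(A_2)$ and is trivial in $\pi_1(A_4)$.

Repeat the construction with $A_5$ in place of $A_1$, and so on. After $k$ \emph{stages}, numbered $q=0,\dots,k-1$, we have a chain $A_1\subset\dots\subset A_{4k+1}$. Put $A_0=\emptyset$ and $A_{4k+2}=S^{n-1}$. The \emph{$i$-th block} is $A_i\setminus A_{i-1}$.

\begin{lem}
Suppose that the $A_i$ are regular sub-level sets of $f$, and that the critical points have type $N$ in the odd blocks and type $D$ in the even blocks. Then $\mu(g)=0$.
\end{lem}

\begin{proof}
Move (N) gives the product filling of $A_1$. Since $E$ is a half-ball, this filling is diffeomorphic to $(A_1\cup E)\times[0,1]$ relative to $A_1\times\{0\}$. The boundary of the latter contains $A_2\times\{0\}$, so move (D) makes it a filling of $A_2$. Next, move (N) attaches the handles of $X$, multiplied by $[0,1]$. As they are disjoint from $E$, we obtain $(X\cup E)\times[0,1]$ as a filling of $A_3$. Move (D) makes it the product filling of $A_4$, and move (N) gives that of $A_5$. After $k$ stages we have the product filling of the disc $A_{4k+1}$, and we close up.
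\end{proof}

Choose a Morse function $f_0$ with distinct critical values, such that $i$ is a regular value and $A_i=\{f_0\leq i\}$ for $1\leq i\leq 4k+1$. We require exactly one critical point in each even block: those of $h$ and $e$ in each stage, and the maximum. With the types of the lemma, there are $2k+1$ points of type $D$.

After a small isotopy of the chain, we may assume that $f_0$ is a polynomial with rational coefficients. Fix a rational base point $o$ in the interior of $A_1$. For each stage $q$, fix loops at $o$ in the interior of $A_{4q+3}$ representing $x_1,\dots,x_s,y$. We take them piecewise geodesic with rational vertices.

\subsection{Germs adapted to a word}\label{adapted}
Let $w$ be a word in $x_1,\dots,x_s$. A generic germ $g$ is \emph{adapted to $w$} if the following conditions hold.
\begin{itemize}
\item[a)] The integers $1,\dots,4k+1$ are regular values of $f$. In each of the intervals into which they divide $\R$, the critical points have the same indices and types, in the same order, as in the model.
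\item[b)] For all $t\in[0,1]$, those of these integers which are not $2$ modulo $4$ are regular values of $f_t=(1-t)f_0+tf$. Moreover $f_t(o)<1$, and $f_t<4q+3$ on the loops of stage $q$.
\item[c)] For each $q$, the loop $yw$ of stage $q$ is homotopic in $A^{4q+3}$, relative to $o$, to a loop in $A^{4q+2}$.
\end{itemize}

\begin{prop}
Let $g$ be adapted to $w$. Then $\mu(g)=0$ if $w=1$ in $G$, and $\mu(g)=2k$ otherwise.
\end{prop}

\begin{proof}
By b), an isotopy of the sphere lets us assume that $A^i=A_i$ whenever $i\not\equiv2$ modulo $4$. It respects the homotopy classes of the chosen loops. We write the argument for the stage $q=0$; the other stages are identical.

By a), $A^2$ is the disc $A_1$ with one $1$-handle attached inside $A_3$. Let $\tau\in G*\langle y\rangle$ be the class of its core. By c), $yw$ is a power of $\tau$. The exponent sum of $y$ shows that $\tau=(yw)^{\pm1}$.

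Suppose that $w=1$. Then the core is homotopic to the core of $h$, among arcs in $A_3\setminus\operatorname{int}A_1$ with ends on $\partial A_1$. Since $n-1\geq4$, these arcs are isotopic by general position. So $A^2$ is carried to $A_2$ by an isotopy which preserves the other domains. After doing this in every stage, Lemma \ref{model} gives $\mu(g)=0$.

Suppose that $w\neq1$. Take a Morse extension with $c_j$ critical points of index $j$, and let $Z$ be given by Proposition \ref{cells}. We claim that $Z$ has a free $2$-cell with height between $2$ and $4$. Assume the contrary.

Let $\psi:G*\langle y\rangle\to G$ be the identity on $G$ and send $y$ to $w^{-1}$. It kills $\tau$. So it is induced by a map $A^3\to K(G,1)$ which is constant on $A^2$. Extend this map by a constant over $Z^2$. Let $p$ be the critical point between the levels $3$ and $4$, which has index $2$ and type $D$, and put $a=f(p)-\ep$. Then $A^a$ is $A^3$ with a collar added. There is no point of type $D$ between the levels $2$ and $a$. Hence $Z^a$ is obtained from $Z^2\cup A^a$ by attaching free cells, none of dimension $2$. Our map therefore extends to $Z^a\to K(G,1)$.

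The circle $\partial e_p$ bounds a singular disc in $Z^a$, namely the second hemisphere of the cell of $p$. So $\psi$ kills this circle. Its normal closure is the kernel of $\pi_1(A^3)\to\pi_1(A^4)$, which contains $y$. Thus $w^{-1}=\psi(y)=1$, a contradiction.

The stages occupy disjoint intervals of heights, so $c_2\geq k$. Let $n_j$ be the number of points of type $N$ and index $j$. The Euler characteristic of $Z$ gives $\sum(-1)^j(c_j+n_j)=1$. The model has the same numbers $n_j$ and extends without critical points, so $\sum(-1)^jn_j=1$. Hence $\sum(-1)^jc_j=0$, and $\sum c_j\geq2c_2\geq2k$. Lemma \ref{upper} gives the opposite inequality for $\mu(g)$.
\end{proof}

\subsection{Finding the polynomials}\label{poly}

\begin{prop}
There is an algorithm which, given $w$, returns a polynomial with rational coefficients whose germ is adapted to $w$.
\end{prop}

\begin{proof}
We first find a smooth adapted germ. Write $A_3$ as a thickened copy $X^+$ of $X$, containing $A_1$ in its interior, with one $1$-handle attached. Drag the foot through which $y$ returns to $X^+$ around a loop of $\partial X^+$ representing $w$, avoiding the other foot. Since $\partial X^+$ is orientable, this isotopy can be made to end with the identity on both feet. Spread it over a thin collar of $\partial X^+$ in $X^+$, and extend by the identity over the handle and the rest of $X^+$.

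We obtain a diffeomorphism $\phi$ of $A_3$, equal to the identity near $A_1$, with $\phi_*(y)=yw$. By uniqueness of collars, we may assume that it preserves $f_0$ near $\partial A_3$. Replace $f_0$ by $f_0\circ\phi^{-1}$ on $A_3$, do the same in each stage, and assign types by blocks. Condition a) is clear. Condition b) holds because the new function equals $f_0$ near the levels concerned and has the same sub-level sets there. Condition c) holds because $A^2=\phi(A_2)$.

The three conditions are open in the $C^2$ topology. So some polynomial with rational coefficients satisfies them. For a given polynomial, genericity, a) and b) are first-order sentences about real numbers with rational coefficients. They are decidable by Tarski's theorem. Semi-algebraic sets can be triangulated by an algorithm, compatibly with finitely many semi-algebraic subsets (see \cite{BPR} for both facts). Hence c), when true, can be confirmed in finite time by enumerating edge-path homotopies. Run these tests in parallel on all rational polynomials, and return the first one that passes.
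\end{proof}

Enumerate the words as $w_1,w_2,\dots$, apply this algorithm to $w_i$, and multiply by a positive integer to clear denominators. This defines $P_i$. By Proposition \ref{adapted}, $\mu(P_i)$ is $0$ if $w_i=1$ in $G$, and is $2k$ otherwise. Theorem B follows. \qed

\subsection{Proof of Corollary B}
If $\beta(P_i)$ were positive whenever $\mu(P_i)=2k$, computing $\beta$ would contradict Theorem B. This proves 1).

Let $F$ be an extension of the germ of $P$ without critical points. The function $(F-P)/(1-|x|^2)^2$ is smooth on the closed ball, and any polynomial $Q$ sufficiently $C^1$-close to it is suitable. Conversely, if a suitable $Q$ exists, then $\mu(P)=0$ by Lemma \ref{collar}. The existence of a suitable $Q$ of given degree is decidable by Tarski's theorem. A computable bound on the degree would therefore contradict Theorem B. \qed

\subsection{Proof of Theorem C}
By Matiyasevich's theorem \cite{Mat}, after introducing unknowns for intermediate products, there is a computable sequence of systems
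$$\sum_{0\leq j\leq l\leq r}a^{\nu}_{jl}\,u_ju_l=0\quad(1\leq\nu\leq s),\qquad u_0=1,$$
with integer coefficients and with $r,s$ fixed, whose solvability in integers is undecidable.

As in \cite{CK}, take a wedge of $2$-spheres with classes $\iota_0,\dots,\iota_r$. For each $\nu$, attach a $4$-cell along the combination of Whitehead products $\sum a^\nu_{jl}[\iota_j,\iota_l]$. Let $X$ be the result, and let $Y$ be the sphere of $\iota_0$. A retraction of the wedge onto $Y$ is determined up to homotopy by its degrees $u_1,\dots,u_r$ on the other spheres. It sends the $\nu$-th attaching class to $\bigl(\sum a^\nu_{jl}u_ju_l\bigr)[\iota_0,\iota_0]$. Since $[\iota_0,\iota_0]$ has infinite order in $\pi_3(S^2)$, the sphere $Y$ is a retract of $X$ exactly when the system is solvable.

For $n\geq11$, apply the construction of \ref{retract}. The germ extends without critical points exactly when the system is solvable. Its points of type $N$ have indices $0$, $2$ and $3$. Apart from the two extrema, all indices lie between $2$ and $5$, on a sphere of dimension at least $10$. So the non-empty regular levels are simply connected. Apart from the generator given by the maximum, the filtered Morse complex is the cellular complex of $CX$. Its differential sends the cone on each cell of $X$ of positive dimension to that cell, and vanishes otherwise. It does not depend on the coefficients $a^\nu_{jl}$.

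It remains to make the germs polynomial. The argument of \ref{retract} uses only the list of indices and types, and a filtered homotopy equivalence between the sub-level sets below the maximum and $CX$ with its cell-by-cell filtration. This property is open in the $C^2$ topology, so some rational polynomial has it. A simplicial model of the filtered complex can be computed from the coefficients, as in \cite{CK}. When the property holds, it can be confirmed by triangulating the sub-level sets and enumerating filtered simplicial maps and homotopies on subdivisions. The search used in \ref{poly} thus produces the required sequence. \qed

\begin{rem}
In dimension $n=4$ the proof of Theorem B fails at two places. Fundamental groups of domains in $S^3$ have solvable word problem, and homotopic arcs in a $3$-manifold need not be isotopic. We do not know whether the vanishing of $\mu$ is decidable on the $4$-ball.
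\end{rem}

\end{document}
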